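\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\nm}[1]{\textsc{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\dv}{\mathrm{d}_V}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Symmetries and conservation laws of BBM-type flows]{On all local symmetries and conservation laws of BBM-type hydrodynamic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all generalized symmetries, cosymmetries and local conservation laws of the equation $u_t-u_{xxt}+f(u)u_x=uu_{xxx}+2u_xu_{xx}$ for every real analytic $f$. No bound on the order is assumed, and dependence on $x$, $t$ and on time derivatives is allowed. If $f(u)-3u$ is not constant, every symmetry is a point symmetry and there are exactly three conservation laws, or four when $f'\equiv1$. The remaining case is the \nm{Camassa--Holm} equation, for which we prove that the two known hierarchies and the scaling symmetry form a complete list. The integrability theorem of \nm{Dutykh} and \nm{Prykarpatskyy} for an extended \nm{Benjamin--Bona--Mahony} equation is thus sharpened to a classification.

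\smallskip\noindent
\textbf{Keywords:} BBM-type equations; Camassa--Holm equation; hyperelastic rod equation; Lie--B\"acklund symmetries; conservation laws; non-integrability.
\end{abstract}

\maketitle

\section{Introduction}

The two classical models for long unidirectional water waves are the \nm{Korteweg--de Vries} equation
\[
 u_t+u_x+uu_x+u_{xxx}=0
\]
and the \nm{Benjamin--Bona--Mahony} (BBM) equation
\[
 u_t+u_x+uu_x-u_{xxt}=0 .
\]
The former has infinitely many local conservation laws, while the latter has exactly three \cite{Olver1979,DT}. A search for \nm{Galilean} invariant and energy preserving corrections of the BBM equation led the authors of \cite{CDA,CD} to the $\alpha$-family
\begin{equation}\label{eq:alpha}
 u_t-u_{xxt}+u_x+uu_x=\alpha\,(uu_{xxx}+2u_xu_{xx}),\qquad\alpha\in\R .
\end{equation}
Their symbolic computations singled out two members.
\begin{description}
 \item[$\alpha=1$] This is the \nm{Galilean} invariant eBBM equation.
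 \item[$\alpha=\frac13$] This equation has a \nm{Lie--B\"acklund} symmetry and is a rescaled \nm{Camassa--Holm} (CH) equation \cite{FF,CH}.
\end{description}
The main theorem of \nm{Dutykh} and \nm{Prykarpatskyy} \cite{DP} states that the flow with $\alpha=\frac13$ and its \nm{Lie--B\"acklund} symmetry share an infinite hierarchy of commuting conservation laws. It leaves two questions unanswered. What are \emph{all} the conservation laws and symmetries of this flow? Which of them survive for other values of $\alpha$?

Both questions have partial answers. For the CH equation, two infinite hierarchies have been constructed by several methods \cite{FS,Reyes,Lenells,CLOP,RS}. The closest work is that of \nm{Golovko}, \nm{Kersten}, \nm{Krasil'shchik} and \nm{Verbovetsky} \cite{GKKV}. They admit time derivatives as local variables and compute the first members of both hierarchies, together with \nm{Hamiltonian} and recursion operators. We know of no proof that these hierarchies are exhaustive. This does not follow from integrability: the \nm{Hunter--Saxton} equation, which is a short-wave limit of CH, has many symmetries and conserved densities outside its standard hierarchy \cite{Wang}.

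For the other members, \nm{Ivanov} \cite{Ivanov} applied the perturbative test of \nm{Mikhailov} and \nm{Novikov} \cite{MN} to a class with at most cubic flux that contains \eqref{eq:alpha}. His result excludes an \emph{infinite} hierarchy when $\alpha\neq\frac13$. It does not exclude finitely many higher symmetries or conservation laws, and it gives no bound on their order. Such a bound is needed before the computer-aided lists of \cite{CDA,CD}, or the point symmetries found in \cite{CMP}, can be called complete. Lists valid for all orders are known for the BBM equation, as recalled above, and for various evolution equations (see, \emph{e.g.}, \cite{Vodova}).

We answer both questions for the generalized hyperelastic rod equation \cite{Dai,CHK}
\begin{equation}\label{eq:main}
 u_t-u_{xxt}+f(u)\,u_x=uu_{xxx}+2u_xu_{xx},
\end{equation}
where $f$ is any real analytic function on an open interval. For $\alpha\neq0$, Equation~\eqref{eq:alpha} takes this form in the unknown $\alpha u$. We show that, apart from CH, Equation~\eqref{eq:main} has no higher symmetry at all, and has three or four conservation laws. For CH we give bases of the spaces of all symmetries, cosymmetries and conservation laws. The entries of our lists are familiar. The new result, Theorem~\ref{thm:main}, is that there are no others.

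Section~\ref{sec:eqs} introduces coordinates adapted to \eqref{eq:main} and the determining equations. The classification is proved in Section~\ref{sec:int} and applied to the $\alpha$-family in Section~\ref{sec:ill}. Section~\ref{sec:concl} discusses what remains open.

\section{Governing equations}\label{sec:eqs}

Let $D$ and $D_t$ be the total derivatives in $x$ and $t$ on solutions of \eqref{eq:main}. We set
\[
 T=D_t+uD,\quad p=u_x,\quad m=u-u_{xx},\quad h=f-3u,\quad g=f-u=2u+h,
\]
and fix a primitive $G$ of $g$. Products of operators are compositions. In particular,
\begin{equation}\label{eq:comm}
 DT=(T+p)D,\qquad D(T-p)=TD-(u-m).
\end{equation}
Equation~\eqref{eq:main} is the first of the following relations, and the other two define $R$ and $P$:
\begin{equation}\label{eq:T}
 Tm=-(2m+h)p,\qquad Tu=-R,\qquad Tp=G-P-\half p^2 .
\end{equation}
From \eqref{eq:comm} and \eqref{eq:T} we get
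\begin{equation}\label{eq:D}
 Du=p,\qquad Dp=u-m,\qquad DP=R,\qquad DR=P-G-\half p^2 .
\end{equation}
Solving \eqref{eq:main} for $u_{xxt}$ shows that $t$, $x$, $D^ku$, $D_t^ju$ and $D_t^ju_x$ are coordinates on the infinitely prolonged equation. A triangular change replaces them with
\begin{equation}\label{eq:coord}
 t,\ x,\ u,\ p,\qquad m_k=D^km\ \ (k\ge0),\qquad P_j=T^{j-1}P,\ \ R_j=T^{j-1}R\ \ (j\ge1).
\end{equation}
We work on an arbitrary \emph{box}, that is, a product of open intervals in these coordinates, all but finitely many of which equal $\R$. Functions that are singular outside the box are therefore admitted. Let $\F$ be the algebra of smooth functions of finitely many coordinates on the box. We write $\partial_tF$, $\partial_xF$, $F_u$, $F_p$, $F_{m_k}$, \dots\ for partial derivatives in \eqref{eq:coord}. Four subalgebras will be used:
\begin{align*}
 \A_0&=\{F(t,x,m_0,m_1,\dots)\}, & \A&=\{F(t,x,u,p,m_0,m_1,\dots)\},\\
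 \B_0&=\{F(t,x,u,P_1,R_1,\dots)\}, & \B&=\{F(t,x,u,p,P_1,R_1,\dots)\}.
\end{align*}
The operator $D$ preserves $\A_0$ and $\A$, and $T$ preserves $\B_0$ and $\B$. Moreover, $T\A_0\subset\A$ and $D\B_0\subset\B$. By induction on $k$,
\begin{equation}\label{eq:Tmk}
 Tm_k=-(k+2)\,p\,m_k+(\text{a function of }u,p,m_0,\dots,m_{k-1}).
\end{equation}

The \emph{$x$-order} of $F$ is the largest $k$ with $F_{m_k}\not\equiv0$, and is $-1$ on $\B$. The \emph{$t$-order} is defined in the same way by giving order $j$ to $P_j,R_j$ and order $0$ to $u,p$; it is $-1$ on $\A_0$. The operator $T$ does not raise the $x$-order, and $D$ does not raise the $t$-order. Inspecting the highest variables gives the following rules, in which $\mu\in\R$.
\begin{itemize}
 \item[(R1)] If $F$ has $t$-order $j\ge0$, then $(T+\mu p)F$ has $t$-order $j+1$. Hence $(T+\mu p)F\in\A$ implies $F\in\A_0$.
 \item[(R2)] If $F$ has $x$-order $k\ge0$, then $DF$ has $x$-order $k+1$. If $F\in\B$, then $DF+mF_p\in\B$. Hence $DF\in\B$ implies $F\in\B_0$.
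 \item[(R3)] If $F\in\B$ and $(T+\mu p)F=0$, then $F$ is constant, and $F=0$ when $\mu\neq0$. Indeed, $F=F(t,x)$ by (R1), and $\partial_tF+u\,\partial_xF+\mu pF=0$.
\end{itemize}

Let $L$ be the linearization of \eqref{eq:main}, and let $N=-L^*$. With
\[
 S=-uD^2-pD+f-u_{xx},\qquad J=(2m+h)D+m_1,\qquad \Pi=-DT+u+m+h,
\]
the relations \eqref{eq:comm} give three forms of each operator:
\begin{align}
 L&=(1-D^2)D_t+DS=(T+2p)(1-D^2)+J+h'p=T+p+D\Pi,\label{eq:L}\\
 N&=(1-D^2)D_t+SD=(1-D^2)(T-p)+J=T+\Pi D.\label{eq:N}
\end{align}
The operator $T+2p$ sends the function $2m+h$ to $-h'R$, and $Tm_1=-3pm_1-h'p^2-(2m+h)(u-m)$. Hence
\begin{equation}\label{eq:J}
 J(T-p)-(T+2p)J=h'\,(RD+p^2).
\end{equation}
It follows that
\begin{equation}\label{eq:inter}
 LD=DN,\qquad L(T-p)=(T+2p)N+h'\,(pT+RD).
\end{equation}

A \emph{symmetry} is a solution $\varphi\in\F$ of $L\varphi=0$, and a \emph{cosymmetry} is a solution $Q\in\F$ of $NQ=0$. By \eqref{eq:inter}, $D$ maps cosymmetries to symmetries. So does $T-p$ when $h$ is constant. These are the two \nm{Poisson} structures of CH, \emph{cf.}~\cite{GKKV}.

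A \emph{conservation law} is a pair $(\rho,\Psi)\in\F^2$ with $D_t\rho+D\Psi=0$, taken modulo the trivial pairs $(DF,-D_tF)$. Write \eqref{eq:main} as $\Delta=0$. Off solutions we have $D_t\rho+D\Psi=\nabla(\Delta)$ for some total differential operator $\nabla$, and the restriction of $\nabla^*(1)$ to solutions is the \emph{characteristic}. We use one standard result, see \cite{Vinogradov}, \cite[Chapter~5]{Bocharov} and \cite[\S\,4.3]{Olver1993}. \emph{For a scalar equation solved for a leading derivative, on a contractible domain, passing to the characteristic is a well-defined injective linear map from conservation laws to cosymmetries.}

For every $f$, the functions
\[
 Q_0=1,\qquad Q_1=u,\qquad Q_2=P+\half u^2=G+\half u^2-\half u_x^2-uu_{xx}-u_{xt}
\]
are characteristics. Indeed, $\Delta=u_t+DQ_2$, and integration by parts gives the respective densities
\begin{equation}\label{eq:three}
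 u,\qquad \half(u^2+u_x^2),\qquad W(u)+\half uu_x^2,\qquad\text{where } W'=G+\half u^2 .
\end{equation}
If $g$ is constant, then $x-gt-tu$ is also a characteristic, with density
\begin{equation}\label{eq:four}
 (x-gt)\,u-\half t\,(u^2+u_x^2).
\end{equation}

\section{Integrability analysis}\label{sec:int}

Equation~\eqref{eq:main} has the two characteristic directions $T$ and $D$. We examine them separately, in the spirit of the work of \nm{Zhiber} and \nm{Shabat} on \nm{Klein--Gordon} equations \cite{ZS}. For non-constant $h$, each direction gives a bound on the order of a symmetry. For $h=0$, each gives a way to lower the order.

\subsection{Symmetries of low order}

In this subsection $f$ is arbitrary. For $\zeta\in\B$ put $\chi(\zeta)=\zeta+(T-p)\zeta_p$.

\begin{lemma}\label{lem:desc}
Every symmetry $\varphi\in\B$ equals $(T-p)\xi$ for some $\xi\in\B_0$. The function $c=\chi(D\xi)$ is constant, the function $\nu=N\xi-cm$ lies in $\B$, and
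\begin{equation}\label{eq:nu}
 (T+2p)\nu=chp-h'\,(p\,T\xi+R\,D\xi).
\end{equation}
\end{lemma}

\begin{proof}
On $\B$ we have $\partial_pT=(T-p)\partial_p$. By (R2), this gives $\Pi\zeta-m\chi(\zeta)\in\B$ for all $\zeta\in\B$. The coefficient of $m_1$ in $L\varphi=(T+p)\varphi+D\Pi\varphi$ is therefore $\chi(\varphi)$. So $\chi(\varphi)=0$, which means that $\varphi=(T-p)\xi$ with $\xi=-\varphi_p$. Next, $0=\partial_p\chi(\varphi)=(T-2p)\varphi_{pp}$, so $\xi\in\B_0$ by (R3).

Now $D\xi\in\B$, and $N\xi=T\xi+\Pi D\xi=cm+\nu$ with $c,\nu\in\B$. By \eqref{eq:inter},
\[
 0=L\varphi=m\,Tc-chp+(T+2p)\nu+h'\,(p\,T\xi+R\,D\xi).
\]
Only the first term contains $m$. Hence $Tc=0$, so $c$ is constant and \eqref{eq:nu} holds.
\end{proof}

\begin{lemma}\label{lem:low}
The symmetries in $\B$ of $t$-order at most $1$ are spanned by $u_x$, $u_t$ and the functions
\begin{equation}\label{eq:point}
 \kappa\,(1-tu_x)+c\,(u+tu_t),\qquad\text{where }\kappa,c\in\R\text{ and }(\kappa+cu)\,g'\equiv c\,g .
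\end{equation}
\end{lemma}

\begin{proof}
By (R1), the function $\xi$ of Lemma~\ref{lem:desc} depends on $t,x,u$ only. Then $c=\partial_x\xi+T\xi_u$, which forces $\xi=a(t,x)+b(t)u$ with $\partial_xa=c-b'=:k(t)$. We find $\nu=\partial_ta+kg$, and \eqref{eq:nu} becomes
\[
 (T+2p)(\partial_ta+kg)=chp-h'p\,(\partial_ta+cu)-h'kR .
\]
The coefficient of $R$ gives $k(g'-h')=2k=0$. Thus $a=a(t)$ and $b'=c$. The remaining terms say that $a'$ is a constant $\kappa$ and that $(\kappa+cu)g'=cg$. Finally, $\varphi=\kappa+cu-au_x+bu_t$. Read backwards, the computation shows that these functions are symmetries.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $Q$ be a cosymmetry. If $DQ=0$, then $Q$ is constant. If $DQ=\kappa(1-tu_x)+c(u+tu_t)$ with $\kappa,c\in\R$, then $c=0$.
\end{lemma}

\begin{proof}
If $DQ=0$, then $Q\in\B_0$ and $TQ=NQ=0$, so (R3) applies. In the second case put $V=Q-\kappa(x-tu)+ctQ_2$. Then $DV=cu$, so $V\in\B_0$. The function
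\[
 TV=NV-c\,\Pi u=-\kappa g+c\,(1-D^2)Q_2-c\,\Pi u
\]
has $t$-order at most $1$, so $V=V(t,x,u)$. Now $\partial_xV+pV_u=cu$ forces $c=0$.
\end{proof}

\subsection{Dependence on space derivatives}

Let $\varphi$ be a symmetry of $x$-order $n\ge0$. We differentiate $L\varphi=0$ with respect to $m_{n+2}$. By \eqref{eq:Tmk} and the second form of $L$,
\begin{equation}\label{eq:top}
 T\varphi_{m_n}=(n+2)\,p\,\varphi_{m_n}.
\end{equation}
The next lemma solves this equation. Its proof borrows two ideas from control theory: the creation of new modes by a nonlinearity \cite{AS}, and the \nm{Kalman} rank test.

\begin{lemma}\label{lem:T}
Let $A\in\F$ satisfy $TA=\mu pA$ with a constant $\mu\neq0$.
\begin{itemize}
 \item[(a)] If $h$ is not constant, then $A=0$.
 \item[(b)] If $h=0$ and $m\ne0$ on the box, then $A$ is a constant multiple of $|m|^{-\mu/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
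By (R1), $A\in\A_0$. With $\Theta=um_1+(2m+h)p=fu_x-uu_{xxx}-2u_xu_{xx}$, the equation reads
\begin{equation}\label{eq:A}
 \partial_tA+u\,DA-\mu pA=\sum_jA_{m_j}\,D^j\Theta .
\end{equation}

(a) Suppose that $A\not\equiv0$. By (R3), its $x$-order $n$ is non-negative. Every term of \eqref{eq:A} is affine in $(u,p)$ except $\sum_jA_{m_j}D^j(hp)$. If $n=0$, this makes $h$ constant. So $n\ge1$, and the coefficient of $p^{n+1}$ gives $h^{(n)}(u)A_{m_n}=0$. Hence $h$ is a polynomial, of degree $d-1\ge1$ say, and $\Theta$ is a differential polynomial of degree $d$.

Put $u_j=D^ju$ and consider on $\A$ the vector fields
\[
 E_k=\sum_{j\ge0}k^j\frac{\partial}{\partial u_j}=\partial_u+k\,\partial_p+(1-k^2)\sum_{j\ge0}k^j\partial_{m_j}.
\]
They satisfy $E_kD=(D+k)E_k$ and $E_kA=(1-k^2)\sigma(k)$, where $\sigma(z)=\sum_jA_{m_j}z^j$. The set $\mathcal V$ of positive integers $k$ with $E_kA\equiv0$ is thus finite and contains $1$. For $k\in\mathcal V$, the field $E_k$ also annihilates $\partial_tA$, $DA$ and every $A_{m_j}$.

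Take $k_1,\dots,k_d\in\mathcal V$ with sum $K$, and apply $E_{k_1}\cdots E_{k_d}$ to \eqref{eq:A}. The left side gives zero because $d\ge2$. The right side gives $C\sigma(K)$, where $C=E_{k_1}\cdots E_{k_d}\Theta$ is a constant. Hence $C\neq0$ implies $K\in\mathcal V$.

Let $k=\max\mathcal V$, and let $\beta$ be the coefficient of $u^{d-1}$ in $f$. If $d\ge3$, then $C=\beta\,(d-1)!\,K\neq0$, so $dk\in\mathcal V$, which is absurd. If $d=2$, then $\beta\neq3$ and
\[
 C=(k_1+k_2)\,(\beta-k_1^2-k_1k_2-k_2^2).
\]
Neither $2k$ nor $k+1$ lies in $\mathcal V$, so $3k^2=\beta=k^2+k+1$. This gives $k=1$ and $\beta=3$, again a contradiction.

(b) The function $F=|m|^{\mu/2}A\in\A_0$ satisfies $TF=0$. Let it depend on $t,x,m_0,\dots,m_n$. On such functions $T=Y+(u-1)U+pV$, where $Y,U,V$ are vector fields whose coefficients are polynomials in $m_0,\dots,m_n$. The fields $Y$ and $V$ annihilate $F$. So do the fields $V_j=\operatorname{ad}_Y^jV$, which have no $\partial_t$ or $\partial_x$ component.

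At the constant solution $u\equiv1$, the function $Tm_k$ vanishes and its linear part is $-2u_{k+1}$. Therefore the $m$-components of $Y$ vanish at $m^\circ=(1,0,\dots,0)$. Their \nm{Jacobi} matrix $\Gamma$ at $m^\circ$ is strictly lower triangular, with all subdiagonal entries equal to $2$. The first component of $V(m^\circ)$ is $-2$. Hence the vectors $V_j(m^\circ)=(-\Gamma)^jV(m^\circ)$, $0\le j\le n$, are independent, and $\det(V_0,\dots,V_n)$ is a non-zero polynomial. It follows that all $F_{m_k}$ vanish on a dense subset of the box, and so everywhere. By (R3), $F$ is constant.
\end{proof}

\begin{corollary}\label{cor:x}
If $h$ is not constant, then every symmetry lies in $\B$.
\end{corollary}

\subsection{Dependence on time derivatives}

Throughout this subsection $h$ is not constant. Since it is analytic, it is not constant on any subinterval. The indices $\epsilon$ and $\delta$ take the values $\pm1$.

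\begin{lemma}\label{lem:D}
Suppose that $F\in\F$ satisfies
\begin{equation}\label{eq:DF}
 DF=\theta_0(t,x,u)+\theta_1(t,x,u)\,p+k(t)\,\ue^{2x}h'(u)\,R .
\end{equation}
Then $k=0$ and $F=F(t,x,u)$. In particular, $\ker D$ consists of the functions of $t$, and a function $\theta(t,x,u)\in D\F$ does not depend on $u$.
\end{lemma}

\begin{proof}
By (R2), $F\in\B_0$. We use induction on the $t$-order $n$ of $F$, for all boxes at once. If $n\le1$, then
\[
 DF=\partial_xF+pF_u+RF_P+(P-G-\half p^2)F_R .
\]
Comparison with \eqref{eq:DF} gives in turn $F_R=0$, $F_P=k\ue^{2x}h'$ and $\partial_xF=\theta_0$. Then $0=\partial_xF_P=2k\ue^{2x}h'$, so $k=0$ and $F_P=0$.

We now show that $n\ge2$ is impossible. Replace $P_j,R_j$ by the coordinates $w_j^\epsilon=T^{j-1}\bigl(\ue^{-\epsilon x}(P+\epsilon R)\bigr)$. By \eqref{eq:comm} and \eqref{eq:D},
\[
 Dw_j^\epsilon=-\epsilon\,(T+p)^{j-1}\bigl(\ue^{-\epsilon x}(G+\half p^2)\bigr).
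\]
This function has $t-$order at most $j-1$, and
\begin{equation}\label{eq:Dw}
 \frac{\partial(Dw_n^\epsilon)}{\partial w_{n-1}^\delta}=\frac\epsilon2\,\ue^{(\delta-\epsilon)x}(\delta g+p).
\end{equation}
Differentiating \eqref{eq:DF} in $w_n^\epsilon$ shows that $a_\epsilon=\partial F/\partial w_n^\epsilon$ lies in $\ker D$.

\emph{Case 1: both $a_\epsilon$ have $t$-order less than $n$.} By induction they are functions of $t$. Then $b_\delta=\partial F/\partial w_{n-1}^\delta$ has $t$-order less than $n$, and \eqref{eq:Dw} gives
\[
 2Db_\delta=(a_{-\delta}\ue^{2\delta x}-a_\delta)(g+\delta p)+\delta\,\tilde k\,\ue^{(2+\delta)x}h',
\]
where $\tilde k=k$ if $n=2$ and $\tilde k=0$ otherwise. By induction, $b_\delta=b_\delta(t,x,u)$. Equality of its mixed derivatives in $x$ and $u$ reads
\[
 a_{-\delta}\,h'\,\ue^{2\delta x}-a_\delta\,g'+\delta\,\tilde k\,h''\,\ue^{(2+\delta)x}=0 .
\]
The exponents $2\delta$, $0$ and $2+\delta$ are distinct. Hence $a_{-\delta}=0$ for both values of $\delta$, contrary to the definition of $n$.

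\emph{Case 2: one of the $a_\epsilon$ has $t$-order $n$.} Then $\ker D$ contains a function $I$ with $\partial I/\partial w_n^\delta\neq0$ at some point, for some $\delta$. Near this point, write the level set of $I$ as a graph $w_n^\delta=\Phi$. The function $D(w_n^\delta-\Phi)$ vanishes on the graph and does not depend on $w_n^\delta$. Hence $I_1=w_n^\delta-\Phi$ lies in $\ker D$.

The function $\partial I_1/\partial w_n^{-\delta}$ lies in $\ker D$ and does not depend on $w_n^\delta$. If its $t$-order is less than $n$, then $I_1$ falls under Case~1. Otherwise we repeat the construction with this function and obtain $w_n^{-\delta}-\Phi_1\in\ker D$, with $\Phi_1$ of $t$-order less than $n$. This also falls under Case~1. Either way we have a contradiction on a smaller box.
\end{proof}

The next proof uses the three leading coefficients of the linearization of a symmetry, as in the method of formal symmetries \cite{MSS}. Here the expansion is in powers of $T$.

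\begin{prop}\label{prop:t}
If $h$ is not constant, then every symmetry has $t$-order at most $1$.
\end{prop}

\begin{proof}
Let $\M$ be the $\F$-module generated by the contact forms $\dv F=\mathrm dF-D_tF\,\mathrm dt-DF\,\mathrm dx$. The operators $D$ and $D_t$ act on $\M$ and commute with $\dv$. Put $\psi=\dv u$, so that $L\psi=0$ and $T\dv F=\dv(TF)-(DF)\psi$. For $j\ge0$, let $\M_j$ be generated by the forms $\dv F$ with $F$ of $t$-order at most $j$. Then $D\M_j\subset\M_j$ and $T\M_j\subset\M_{j+1}$. For $j\ge1$, the quotient $\M_j/\M_{j-1}$ has the basis $\dv P_j,\dv R_j$, and $T$ maps it isomorphically onto $\M_{j+1}/\M_j$.

For $\omega\in\M$, let $\omega^\flat=(1-D^2)\omega$, and let $\omega^\sharp$ be the column with entries $\ue^{-\epsilon x}(\omega+\epsilon D\omega)$, in the order $\epsilon=1,-1$. Define a column $\mathbf a$, a row $\mathbf b$ and a $2\times2$ matrix $M$ by
\[
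 \mathbf a_\epsilon=\epsilon\,\ue^{-\epsilon x},\qquad
 \mathbf b_\delta=\half\ue^{\delta x}\bigl(\delta(2m+h)+m_1+h'p\bigr),\qquad M=\mathbf a\mathbf b .
\]
Then $D\omega^\sharp=-\mathbf a\,\omega^\flat$, and the second form of $L$ reads
\begin{equation}\label{eq:flat}
 (T+2p)\,\omega^\flat=L\omega-\mathbf b\,\omega^\sharp .
\end{equation}
With $\tilde{\mathbf a}=p\mathbf a-T\mathbf a$, these two identities and \eqref{eq:comm} give
\begin{equation}\label{eq:sharp}
 DT\omega^\sharp=M\omega^\sharp+\tilde{\mathbf a}\,\omega^\flat-\mathbf a\,L\omega .
\end{equation}

First take $\omega=\psi$ and put $v_j=T^j\psi^\sharp$. For $j\ge1$, the entries of $v_j$ form a basis of $\M_j/\M_{j-1}$. By \eqref{eq:flat}, the forms $\psi^\flat$ and $T\psi^\flat$ lie in $\M_0$, and $T^j\psi^\flat\equiv-\mathbf b\,v_{j-1}$ modulo $\M_{j-2}$ for $j\ge2$. By \eqref{eq:sharp}, $Dv_{j+1}=(T+p)^j(Mv_0+\tilde{\mathbf a}\psi^\flat)$. Write $\dot M=T(M)+pM$. For $n\ge2$ we obtain, modulo $\M_{n-2}$,
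\begin{equation}\label{eq:Dv}
 Dv_{n+1}\equiv Mv_n+(n\dot M-\tilde{\mathbf a}\mathbf b)\,v_{n-1},\qquad
 Dv_n\equiv Mv_{n-1},\qquad Dv_{n-1}\equiv0 .
\end{equation}

Now let $\varphi$ be a symmetry of $t$-order $n\ge2$, and take $\omega=\dv\varphi$. The coefficients of $L$ lie in $\A$, so $L\omega\in\M_0$. There are matrices $A\not\equiv0$, $B$ and $C$ such that, modulo $\M_{n-2}$,
\[
 \omega^\sharp\equiv Av_n+Bv_{n-1},\qquad
 T\omega^\sharp\equiv Av_{n+1}+(B+TA)v_n+Cv_{n-1},\qquad
 \omega^\flat\equiv-\mathbf bAv_{n-1}.
\]
The last congruence follows from \eqref{eq:flat}. We insert these in \eqref{eq:sharp} and use \eqref{eq:Dv}. The coefficients of $v_{n+1}$, $v_n$ and $v_{n-1}$ give
\begin{gather}
 DA=0,\qquad D(B+TA)=[M,A],\label{eq:c1}\\
 DC+(B+TA)M+A\,(n\dot M-\tilde{\mathbf a}\mathbf b)=MB-\tilde{\mathbf a}\mathbf bA .\label{eq:c2}
\end{gather}

The space $D\F$ is stable under $T+p$ and under multiplication by functions of $t$. Since $m_1+h'p=D(m+h)$, we have, entry by entry modulo $D\F$,
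\[
 M\equiv\frac12\begin{pmatrix}2m+h&h\,\ue^{-2x}\\ h\,\ue^{2x}&2m+h\end{pmatrix}.
\]
By \eqref{eq:c1} and Lemma~\ref{lem:D}, $A=A(t)$, and the entries of $h(u)\bigl(\ue^{-2x}[e_{12},A]+\ue^{2x}[e_{21},A]\bigr)$ lie in $D\F$. Here $e_{12},e_{21}$ are the matrix units. By the same lemma these entries do not depend on $u$, so $A$ commutes with $e_{12}$ and $e_{21}$. Thus $A$ is a scalar matrix $a(t)$, and \eqref{eq:c1} gives $B=B(t)$.

Equation~\eqref{eq:c2} reduces to $DC+a'M+[B,M]+na\dot M=0$. Its lower left entry shows that
\[
 \bigl(a'+B_{22}-B_{11}+na\,(2u+p)\bigr)\,h\,\ue^{2x}-na\,\ue^{2x}h'R\ \in\ D\F .
\]
Lemma~\ref{lem:D} gives $a=0$, which contradicts $A\not\equiv0$.
\end{proof}

\subsection{The two Camassa--Holm hierarchies}

If $h$ is constant, the change $u\mapsto u+h/2$, $x\mapsto x+ht/2$ reduces it to zero. From now until Theorem~\ref{thm:main} we take $h=0$ and $G=u^2$, and we assume that $m>0$ on the box. A function $F$ has \emph{weight} $s$ if $\Sigma F=sF$, where
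\[
 \Sigma=-t\partial_t+u\partial_u+p\partial_p+\sum_km_k\partial_{m_k}+\sum_j(j+1)\bigl(P_j\partial_{P_j}+R_j\partial_{R_j}\bigr).
\]
The field $\Sigma$ commutes with $D$ and $\partial_x$, while $\Sigma X=X(\Sigma+1)$ for $X=T,L,N,\partial_t$. The fields $\Sigma$, $\partial_t$ and $\partial_x$ map symmetries to symmetries.

The hierarchies of this subsection are known \cite{FS,Reyes,Lenells,CLOP,GKKV,RS}. We derive them in the form that we need, using a quadratic identity of \nm{Gelfand--Dickey} type. Put
\[
 \I=\{0,1,2,\dots\}\cup\{-\tfrac12,-\tfrac32,\dots\},\qquad
 \mathcal Q(q)=(1-2\lambda m)q^2+(Dq)^2-2q\,D^2q,
\]
and $\Omega=1-2\lambda u+2\lambda^2(u^2-P)$. Define two formal series, with $s$ running over $\I$,
\[
 q_+=\sum_{s\ge0}\lambda^sQ_s,\qquad q_-=\sum_{s<0}\lambda^sQ_s,\qquad Q_0=1,\quad Q_{-1/2}=m^{-1/2},
\]
by the equations
\begin{equation}\label{eq:q}
 \Omega\,q_+^2+\lambda^2\bigl((Tq_+)^2-2q_+T^2q_+\bigr)=1,\qquad \mathcal Q(q_-)=-2 .
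\end{equation}
These determine the coefficients recursively, without integration. The function $Q_s$ has weight $s$. It is a polynomial in $\B_0$ for $s\ge0$, and it lies in $\R[m^{\pm1/2},m_1,m_2,\dots]$ for $s<0$. The functions $Q_1$ and $Q_2$ are those of Section~\ref{sec:eqs}. On a constant solution $u\equiv\bar u>0$,
\begin{equation}\label{eq:const}
 q_+=(1-2\lambda\bar u)^{-1/2},\qquad q_-=(\lambda\bar u-\half)^{-1/2},
\end{equation}
so none of the $Q_s$ vanishes there. We set $Q_{1/2}=0$.

\begin{lemma}\label{lem:hier}
For all $s\in\I$ we have $NQ_s=0$ and $(T-p)Q_s=-DQ_{s+1}$. The $x$-order of $Q_{-1/2-j}$ is $2j$.
\end{lemma}

\begin{proof}
Differentiation gives
\begin{equation}\label{eq:DQ}
 D\mathcal Q(q)=2q\,\bigl((1-D^2)Dq-\lambda Jq\bigr).
\end{equation}
Hence $JQ_s=(1-D^2)DQ_{s+1}$ for $s<0$, which proves the claim on the $x$-order. For $s<0$ put $r_s=(T-p)Q_s+DQ_{s+1}\in\A$. By \eqref{eq:L}--\eqref{eq:inter},
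\[
 NQ_s=(1-D^2)r_s,\qquad Jr_{s-1}=LDQ_s=DNQ_s .
\]
We have $r_{-1/2}=0$. If $r_s=0$, then $NQ_s=0$ and $2m^{1/2}D(m^{1/2}r_{s-1})=Jr_{s-1}=0$. The function $m^{1/2}r_{s-1}\in\A$ does not contain $t$, so it is constant. It vanishes on constant solutions, so $r_{s-1}=0$.

For $q=q_+$ put $X=D+\lambda T$, $r=Xq-\lambda pq$ and $\beta=T(p)+p^2$. From \eqref{eq:comm}--\eqref{eq:D} we find
\begin{gather*}
 X(\Omega)+2\lambda p\,\Omega=2\lambda^3(T+p)\beta,\qquad X(Tq)=\lambda\beta q+(T+p)r,\\
 X(T^2q)=\lambda(T+p)(\beta q)-\lambda p\,T^2q+(T+p)^2r .
\end{gather*}
Apply $X$ to the first equation in \eqref{eq:q}. The terms without $r$ cancel, and there remains
\[
 \Omega\,q\,r+\lambda^2\bigl(Tq\cdot(T+p)r-r\,T^2q-q\,(T+p)^2r\bigr)=0 .
\]
The lowest power of $\lambda$ shows that $r=0$, that is, $Dq=-\lambda(T-p)q$. Then $D^2q=\lambda^2T(T-p)q+\lambda(u-m)q$, and the first equation in \eqref{eq:q} becomes $\mathcal Q(q)=1$. By \eqref{eq:DQ}, $\lambda Nq=\lambda Jq-(1-D^2)Dq=0$.
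\end{proof}

For $s\neq0$, the function $K_s=DQ_s$ is a symmetry of weight $s$. It is non-zero by Lemma~\ref{lem:lift}. In particular, $K_1=u_x$ and $K_2=-u_t$. We also have the scaling symmetry $Z=u+tu_t=(T-p)(tu)$, of weight $1$.

By Lemma~\ref{lem:hier}, $(T+p+\lambda^{-1}D)\,q_\pm^{-1}=0$. So the coefficients $\rho_r$ of $\lambda^r$ in $q_\pm^{-1}$ are conserved densities of weight $r$:
\begin{equation}\label{eq:cl}
 D_t\rho_{s+1}+D\,(u\rho_{s+1}+\rho_{s+2})=0,\qquad s\in\I,\qquad\rho_{3/2}=0 .
\end{equation}

\subsection{Completeness}

Let $\Sy$ be the linear span of $Z$ and the $K_s$. Each element of $\Sy$ either lies in $\B$ or has odd positive $x$-order.

\begin{prop}\label{prop:B}
Every symmetry $\varphi\in\B$ is a linear combination of $Z,K_1,K_2,\dots$
\end{prop}

\begin{proof}
We use induction on the $t$-order $n$ of $\varphi$. Lemma~\ref{lem:low} covers $n\le1$. Let $n\ge2$, and apply Lemma~\ref{lem:desc}. By \eqref{eq:nu} and (R3), $\nu=0$. Since $N(tu)=m$, the function $Q=\xi-ctu\in\B_0$ is a cosymmetry, and $\varphi=cZ+(T-p)Q$.

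The symmetry $DQ\in\B$ has $t$-order at most $n-1$. By induction, $DQ=c'Z+\sum_{j\ge1}c_jDQ_j$. Lemma~\ref{lem:lift} shows that $c'=0$ and then that $Q=\sum_{j\ge0}c_jQ_j$. Hence $\varphi=cZ-\sum_{j\ge0}c_jK_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:split}
Every symmetry is a sum $\varphi_1+\varphi_2$ with $\varphi_1\in\A_0$ and $\varphi_2\in\B$. For any such decomposition, $L\varphi_1$ is a polynomial in $u,p,m,m_1$ whose coefficients are functions of $t$ and $x$.
\end{lemma}

\begin{proof}
We show by descending induction that $\varphi_{m_k}\in\A_0$ for all $k\ge0$. Assume this for all larger indices, and differentiate $L\varphi=0$ in $m_{k+2}$. By \eqref{eq:Tmk} and the relations $[\partial_{m_l},D]=\partial_{m_{l-1}}$, $l\ge1$, we get $(T-(k+2)p)\varphi_{m_k}\in\A$. Now (R1) applies.

The decomposition follows: let $\varphi_2$ be $\varphi$ with all $m_k$ frozen at a point of the box. Finally, $L\varphi_1=-L\varphi_2$. The left side is affine in $u,p$ over $\A_0$, and the right side is a polynomial in $m,m_1$ over $\B$. This proves the last claim.
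\end{proof}

\begin{prop}\label{prop:all}
Every symmetry lies in $\Sy$.
\end{prop}

\begin{proof}
Suppose not, and choose a symmetry $\varphi\notin\Sy$ of least $x$-order $n$. By Proposition~\ref{prop:B}, $n\ge0$. By \eqref{eq:top} and Lemma~\ref{lem:T}(b), we may normalize $\varphi$ so that $\varphi_{m_n}=m^{-1-n/2}$.

If $n$ is odd, then $K_{-n/2}$ has $x$-order $n$, and its leading coefficient is proportional to that of $\varphi$ by the same lemma. Subtracting a multiple of $K_{-n/2}$ contradicts the choice of $n$.

If $n=0$, we may take $\varphi_1=\ln m$ in Lemma~\ref{lem:split}. But $L(\ln m)$ is the sum of $(2p+m_1)\ln m$ and a rational function, so it is not a polynomial.

Thus $n\ge2$ is even. Put $w=-n/2\le-1$. We first make $\varphi$ homogeneous. The symmetries of $x$-order less than $n$ form a $\Sigma$-invariant subspace $\Sy'\subset\Sy$, and $(\Sigma-w)\varphi\in\Sy'$. On $\Sy'$ the field $\Sigma$ is diagonalizable, with eigenvalues in $\I\setminus\{0\}$. Neither $w$ nor $w+1$ belongs to this set. After subtracting an element of $\Sy'$, we may therefore assume that $\varphi$ has weight $w$. Then $\partial_x\varphi$ and $\partial_t\varphi$ lie in $\Sy'$ and have weights $w$ and $w+1$, so both vanish.

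Write $\varphi=\varphi_1+\varphi_2$ as in Lemma~\ref{lem:split}, with both terms free of $t$ and $x$. The function $(\Sigma-w)\varphi_1=-(\Sigma-w)\varphi_2$ lies in $\A_0\cap\B$, so it is constant. Since $w\neq0$, we can move a constant from $\varphi_2$ to $\varphi_1$ so that $\varphi_1$ has weight $w$. Then $L\varphi_1$ is a polynomial in $u,p,m,m_1$ of weight $w+1\le0$. Hence $L\varphi_1$ is constant.

Next we show that $\varphi_1$ is a total derivative. On $\A$ we have $[\partial_p,D]=\partial_u$ and $[\partial_u,D]=\partial_p$. The first form of $L$, with $S=-uD^2-pD+2u+m$, gives
\[
 0=\partial_pL\varphi_1=2\varphi_1-2DQ,\qquad Q=D\varphi_1+\bigl(\partial_u+\half D\partial_p\bigr)D_t\varphi_1 .
\]
Since $D_t\varphi_1$ is affine in $u,p$ over $\A_0$, the function $Q$ lies in $\A_0$. It is free of $t$ and $x$, and its $x$-order is $n-1$.

The function $NQ\in\A$ is free of $t$ and $x$, and $DNQ=L\varphi_1$ is constant. By (R2), $NQ$ depends on $u$ only, and so it is a constant $k$. Then $Q-kt$ is a cosymmetry, and $\tilde\varphi=(T-p)(Q-kt)$ is a symmetry. By \eqref{eq:N},
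\[
 (1-D^2)\tilde\varphi=-2m\varphi_1-m_1(Q-kt).
\]
The right side has $x$-order $n$. So $\tilde\varphi$ has the even $x$-order $n-2\ge0$, and $\tilde\varphi\notin\Sy$. This contradicts the choice of $n$.
\end{proof}

We now collect the results of this section.

\begin{theorem}\label{thm:main}
Let $f$ be real analytic on an open interval, and consider Equation~\eqref{eq:main} on any box.
\begin{itemize}
 \item[(i)] Suppose that $f(u)-3u$ is not constant. Then the symmetries are spanned by the point symmetries $u_x$, $u_t$ and \eqref{eq:point}. If $f'\not\equiv1$, the three densities \eqref{eq:three} give a basis of the conservation laws. If $f'\equiv1$, the four densities \eqref{eq:three} and \eqref{eq:four} give a basis.
 \item[(ii)] Suppose that $f(u)-3u$ is constant, and normalize it to zero. If $m>0$ on the box, then the following are bases:
 \begin{align*}
  \text{symmetries:}&\quad u+tu_t\ \text{ and }\ DQ_s,\quad s\in\I\setminus\{0\};\\
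  \text{cosymmetries:}&\quad Q_s,\quad s\in\I;\\
  \text{conservation laws:}&\quad \eqref{eq:cl},\quad s\in\I .
 \end{align*}
 The case $m<0$ follows by $(t,u)\mapsto(-t,-u)$. If the box meets $\{m=0\}$, the same holds with the indices $s<0$ removed.
\end{itemize}
In all cases, every cosymmetry is the characteristic of a conservation law.
\end{theorem}

\begin{proof}
(i) The claim on symmetries follows from Corollary~\ref{cor:x}, Proposition~\ref{prop:t} and Lemma~\ref{lem:low}. Let $Q$ be a cosymmetry. After subtracting multiples of $Q_1$ and $Q_2$, the symmetry $DQ$ has the form \eqref{eq:point}. Lemma~\ref{lem:lift} gives $c=0$, so $\kappa g'=0$. If $\kappa\neq0$, then $g$ is constant and we subtract $\kappa(x-gt-tu)$ as well. What remains is constant, by Lemma~\ref{lem:lift}. So the cosymmetries are spanned by the characteristics of the listed laws, which are clearly independent. Since a conservation law is determined by its characteristic, (i) follows.

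(ii) Let $m>0$. By Proposition~\ref{prop:all}, the listed symmetries span. Lemma~\ref{lem:lift} then shows that the $Q_s$ span the cosymmetries. Both lists are independent, because the weights are distinct apart from the independent pair $Z$, $K_1$.

On the box $\{m>0\}$, the characteristic of \eqref{eq:cl} is a cosymmetry of weight $s$, hence a multiple of $Q_s$. Suppose that it vanishes. Then the law equals $(DF,-D_tF)$ for some $F$. It does not contain $x$, so $D$ and $D_t$ annihilate $\partial_xF$, and $\partial_xF$ is constant. On the constant solutions $u\equiv\bar u$ we have $\rho_{s+1}=DF=\partial_xF$, which does not depend on $\bar u$. By \eqref{eq:const}, however, $\rho_{s+1}$ is there a non-zero multiple of $\bar u^{s+1}$, and $s+1\neq0$. So the characteristic is a non-zero multiple of $Q_s$. This persists on any smaller box, and the laws \eqref{eq:cl} form a basis.

Finally, let the box meet $\{m=0\}$. By Lemma~\ref{lem:T}(b), a solution of \eqref{eq:top} is a multiple of $|m|^{-1-n/2}$ on each side of this hyperplane. Being smooth, it vanishes. So all symmetries lie in $\B$. The proof of Proposition~\ref{prop:B} involves only the polynomials $Q_j$, $j\ge0$, and applies on this box. We conclude as before.
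\end{proof}

\section{The $\alpha$-family and explicit illustrations}\label{sec:ill}

We return to Equation~\eqref{eq:alpha}, in its original variables.

\begin{corollary}\label{cor:alpha}
Let $\alpha\notin\{0,\frac13\}$. The symmetries of \eqref{eq:alpha} have the basis
\[
 u_x,\qquad u_t,\qquad 1-\alpha tu_x+(1-\alpha)(u+tu_t).
\]
Its conservation laws have the basis with densities
\[
 u,\qquad u^2+u_x^2,\qquad u^2+\tfrac13u^3+\alpha uu_x^2,
\]
to which $(x-t)u-\half t(u^2+u_x^2)$ must be added if $\alpha=1$.
\end{corollary}

\begin{proof}
The function $U=\alpha u$ solves \eqref{eq:main} with $f(U)=1+U/\alpha$. The condition in \eqref{eq:point} becomes $(1-\alpha)\kappa=\alpha c$. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

Our proof does not cover $\alpha=0$, where there are known to be exactly three conservation laws \cite{Olver1979,DT}. With that result, the space of local conservation laws of \eqref{eq:alpha} has infinite dimension for $\alpha=\frac13$, dimension four for $\alpha=1$, and dimension three for every other real $\alpha$.

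The same scaling applies to the rod equation of \nm{Dai} \cite{Dai},
\[
 u_t-u_{xxt}+3uu_x=\gamma\,(uu_{xxx}+2u_xu_{xx}).
\]
It has exactly three independent symmetries and three conservation laws for $\gamma\notin\{0,1,3\}$, and four of each for $\gamma=3$.

For $\alpha=\frac13$, the function $u/3+\frac12$ of the variables $x+t/2$ and $t$ solves \eqref{eq:main} with $h=0$. Its momentum $m$ equals $\frac16\bigl(2(u-u_{xx})+3\bigr)$. The \nm{Lie--B\"acklund} flow studied in \cite{DP} is thus a multiple of $K_{-1/2}=D(m^{-1/2})$. The first cosymmetries beyond those already displayed are
\[
 Q_3=T^2u+3uP-\half u^3,\qquad Q_{-3/2}=\frac{4m^2+4mm_2-5m_1^2}{16\,m^{7/2}} .
\]
Up to constant factors, they agree with those computed in \cite{GKKV}. The classification also gives the structure of the whole symmetry algebra, and recovers the commutativity of the hierarchy.

\begin{corollary}
On $\{m>0\}$, the \nm{Lie} algebra of all symmetries of the CH equation is determined by
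\[
 [K_r,K_s]=0,\qquad[Z,K_s]=(s-1)K_s .
\]
Here $[\varphi_1,\varphi_2]=\varphi_2'\varphi_1-\varphi_1'\varphi_2$, and the prime denotes the \nm{Fr\'echet} derivative.
\end{corollary}

\begin{proof}
The second formula follows from $K_s'Z=sK_s+tD_tK_s$. The bracket $[K_r,K_s]$ is a symmetry of weight $r+s-1$ that does not contain $t$. By Theorem~\ref{thm:main}, it is zero or a multiple of $K_{r+s-1}$. On the solution $u\equiv1$, both $K_r$ and $K_s$ vanish, and $K_r'$, $K_s'$ have constant coefficients. So the differential of the bracket vanishes there. The differential of $K_l$ does not vanish there for any $l$. For $l\ge1$ this follows from $\partial_pK_l=Q_{l-1}$ and \eqref{eq:const}, and for $l<0$ from \eqref{eq:top} and Lemma~\ref{lem:T}(b). Hence the bracket is zero.
\end{proof}

\section{Conclusions and perspectives}\label{sec:concl}

We have found all local symmetries, cosymmetries and conservation laws of Equation~\eqref{eq:main} for every analytic nonlinearity. Within this class, a single non-point symmetry or a fifth conservation law already forces the \nm{Camassa--Holm} equation. For that equation, the two known hierarchies and the scaling symmetry account for everything.

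The results concern local objects. They say nothing about symmetries or integrals that involve potentials or other nonlocal variables, and we have not classified \nm{Poisson} structures. It is natural to ask whether $D$ and $T-p$ span all local \nm{Poisson} operators of the CH equation. The family $m_t+um_x+bu_xm=0$, which contains the \nm{Degasperis--Procesi} equation, has the same characteristic directions and may be accessible to a similar analysis.

\end{document}
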